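# Siegmund duality with feedback: hard-wall duals for particles whose switching rates depend on their position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle in an interval with absorbing walls, driven by an internal state that takes $n$ values and switches at position-dependent rates. Existing constructions of a Siegmund dual require the driving process to be independent of the position. We remove this requirement. If the rates are positive and satisfy an explicit slow-variation inequality, we construct a Markov process with hard walls and $n^2$ internal states whose spatial distribution gives the exit probability at all times. The result holds with or without thermal noise, does not require detailed balance, and places no restriction on the length of the interval. For the run-and-tumble particle we also find a dual that is again a run-and-tumble particle, with a tumbling rate shifted by a gradient term, and a necessary and sufficient condition for its existence. In the symmetric case, the duality holds whenever the mean run length has slope at most one. The constant one is optimal.

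## I. Introduction

Two basic questions about a particle in an interval $[a,b]$ are where it exits when the walls absorb it, and how it is distributed when the walls confine it. Siegmund duality relates the two. A process $x(t)$ with absorbing walls and a process $y(t)$ with hard walls are dual if

$$
\mathbb P\big(x(t)\ge y\mid x(0)=x\big)=\tilde{\mathbb P}\big(y(t)\le x\mid y(0)=y\big). \tag{1}
$$

An absorbed particle stays at the wall. For $y=b$, the left-hand side is therefore the probability $E_b(x,t)$ of having exited at $b$ by time $t$.

Siegmund established (1) for stochastically monotone Markov processes [1]. Asmussen and Sigman [2], and Sigman and Ryan [3], extended it to monotone recursions with a stationary input, which the dual reads backwards in time. Guéneau and Touzo [4,5] gave an explicit dual for Langevin equations driven by a Markov process $\theta(t)$ obeying detailed balance, including the standard models of active particles. Their dual feels the reversed force, and

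$$
E_b(x,\theta,t)=\tilde{\mathbb P}\big(y(t)\le x\mid \tilde\theta(t)=\theta;\ y(0)=b\big). \tag{2}
$$

This relation has since been used for active Brownian particles in channels [6], and its stationary form has been studied for several active models in any dimension [7].

In all these works the driving process ignores the position of the particle, a hypothesis that Ref. [5] identifies as essential to its derivation. It allows particles started at different points to share one realization of $\theta(t)$, so that they remain ordered. It fails for a bacterium whose tumbling rate depends on the local concentration of a chemical. Two nearby bacteria then tumble at different times and their trajectories cross. Models with such *feedback* have been analysed directly, both as active particles [8] and as fluid queues [9]. To our knowledge, no Siegmund dual has been constructed for them.

In this paper we construct one. The density of the dual will be the gradient of the exit probability plus a small multiple of its differences between internal states. For this purpose the dual carries a second copy of the internal state. The use of a gradient to intertwine two Markov generators is well established for scalar processes [10,11], as is the associated Darboux transformation [12]. The transformation in Sec. IV is the classical Laplace transformation of a hyperbolic equation [13]. Our contribution is to find a system of such gradients that remains positive under feedback, and to turn it into a process with hard walls.

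Section II states the results. The general duality is derived in Sec. III, and the run-and-tumble particle (RTP) is treated in Sec. IV. Section V shows that a restriction on the gradient of the rates cannot be avoided, and adds an external driving signal. Two technical points are deferred to the appendices.

## II. Main results

The position evolves according to the Itô equation

$$
\dot x=f_\theta(x)+\sqrt{2T(x)}\,\xi(t), \tag{3}
$$

where $\xi$ is a unit white noise. The state $\theta\in\{1,\dots,n\}$ jumps to $\eta\ne\theta$ at rate $Q_{\theta\eta}(x)>0$. The diagonal of $Q$ is chosen so that its rows sum to zero. All coefficients are smooth on $[a,b]$, and a prime denotes $\partial_x$. We treat two cases:

- the *thermal* case, where $T>0$ on $[a,b]$;
- the *athermal* case, where $T\equiv0$, no $f_\theta$ vanishes, and both signs of $f_\theta$ occur.

For $y\in(a,b]$ we write

$$
u_\theta(x,t)=\mathbb P\big(x(t)\ge y\mid x(0)=x,\ \theta(0)=\theta\big),
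$$

which equals $E_b(x,\theta,t)$ when $y=b$.

Let $\pi(x)$ be the probability vector with $\pi(x)Q(x)=0$. We do not assume detailed balance. Define

$$
\Gamma(x)=\min_{\theta\ne\eta}\frac{Q_{\theta\eta}}{\pi_\eta},\qquad
\kappa(x)=\Gamma(x)-\max_\theta(-f'_\theta)_+ ,
$$

where $(\cdot)_+$ is the positive part. For a constant $\rho>0$, which is an inverse length, set

$$
\begin{aligned}
A_{\theta k\eta}&=\rho\big[(f_\eta-f_\theta-T')(\delta_{\eta k}-\pi_\eta)+2T\pi'_\eta\big],\\
B_{\theta j}&=Q'_{\theta j}/\rho+(f_\theta+T')\pi'_j+T\pi''_j .
\end{aligned} \tag{4}
$$

Our hypothesis is that, for some $\rho>0$,

$$
\kappa+\frac{A_{\theta k\eta}}{\pi_\eta}+\frac{B_{\theta j}}{\pi_j}>0
\qquad\text{for all }\theta,k,\eta,j\text{ and all }x\in[a,b]. \tag{5}
$$

This is a condition of slow variation. Take any smooth profiles $f,T,Q$ of the above type and stretch them over a length $L$. With $\rho=L^{-1/2}$, the terms $A$, $B$ and $f'$ tend to zero as $L\to\infty$, so (5) holds for all large $L$. The rates may thus change by an arbitrarily large factor across the interval.

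**The dual process.** The dual has a position $y(t)$, a state $\tilde\theta(t)$, and a *label* $k(t)\in\{1,\dots,n\}$. With $J_{\theta\eta}=\pi_\eta-\delta_{\theta\eta}$, define

$$
\begin{aligned}
K_{\theta k,\eta j}={}&(Q-\kappa J)_{\theta\eta}\,\delta_{kj}
+\delta_{\theta\eta}\,\big(Q+(f'_\theta-\kappa)J\big)_{kj}\\
&+\kappa(\pi_\eta\pi_j-\delta_{\theta\eta}\delta_{kj})
+A_{\theta k\eta}\pi_j+\pi_\eta B_{\theta j}.
\end{aligned} \tag{6}
$$

We also need positive weights $\nu_{\theta k}(x)$ and their marginals $\mu_\theta=\sum_k\nu_{\theta k}$. They solve a linear ordinary differential equation, given in Sec. III B, and satisfy $\sum_\theta\mu_\theta(x)=1$ for every $x$. When $\pi$ does not depend on $x$, they are simply $\nu_{\theta k}=\pi_\theta\pi_k$.

While its state and label are $(\eta,j)$, the dual obeys

$$
\dot y=-f_\eta+T'+2T\frac{\nu'_{\eta j}}{\nu_{\eta j}}+\sqrt{2T}\,\xi(t),
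\qquad
(\eta,j)\to(\theta,k)\ \text{ at rate }\ \frac{\nu_{\theta k}K_{\theta k,\eta j}}{\nu_{\eta j}} . \tag{7}
$$

In the thermal case, it is reflected at each wall $w\in\{a,b\}$. Every excursion away from $w$ starts with a new label drawn from $\pi(w)$.

In the athermal case, call $\theta$ *blocked* at $w$ if $-f_\theta$ points into the wall, and *free* otherwise. A dual particle in a blocked state $\eta$ stays at the wall and forgets its label. It switches to another blocked state $\theta$ at rate $\mu_\theta Q_{\theta\eta}/\mu_\eta$. It leaves in a free state $\theta$ with label $k$ at rate $\nu_{\theta k}M_{\theta k,\eta}/\mu_\eta$, where

$$
M_{\theta k,\eta}=Q_{\theta\eta}-\rho f_\theta(\delta_{k\eta}-\pi_\eta). \tag{8}
$$

**Result 1 (duality with feedback).** *Assume (5). Then the weights exist and all the rates above are positive. Start the dual at $y\in(a,b]$, with state and label drawn from $\nu(y)$. For all $t>0$ and $x\in(a,b)$,*

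$$
\sum_\theta\mu_\theta(x)\,u_\theta(x,t)=\tilde{\mathbb P}\big(y(t)\le x\big), \tag{9}
$$

$$
u_\theta(x,t)=\tilde{\mathbb E}\left[\mathbf 1_{y(t)\le x,\ \tilde\theta(t)=\theta}\ \frac{\pi_{k(t)}(y(t))}{\nu_{\theta k(t)}(y(t))}\right]. \tag{10}
$$

*At a wall, the ratio in (10) is understood as $1/\mu_\theta$.*

Equation (9) is Siegmund's relation (1), with the initial state of the absorbed particle drawn from $\mu(x)$. Equation (10) resolves that initial state. It shows in particular that each $u_\theta$ is nondecreasing in $x$.

If $\pi$ is constant, as when $Q(x)$ is symmetric or of the form $\gamma(x)Q^0$, then (10) becomes

$$
u_\theta(x,t)=\tilde{\mathbb P}\big(y(t)\le x\mid\tilde\theta(t)=\theta\big). \tag{11}
$$

Thus (2) keeps exactly its form under feedback.

**Specialization to the run-and-tumble particle.** Let $T=0$ and $f_\pm=\pm v_\pm(x)$ with $v_\pm>0$. Let $\alpha(x)$ be the rate of $+\to-$ and $\beta(x)$ the rate of $-\to+$. Define

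$$
c=\frac{\alpha}{v_++v_-},\qquad \tilde\beta=\beta-\frac{(v_-c)'}{c}. \tag{12}
$$

**Result 2 (a run-and-tumble dual).** *Suppose $\tilde\beta\ge0$. Let $y(t)$ be an RTP that moves left at speed $v_+$ and right at speed $v_-$, turning right at rate $\alpha$ and left at rate $\tilde\beta$. It reverses instantly at $b$. At $a$ it sticks, and is released at rate $v_-(a)c(a)$. If it starts at $y$ moving left, then*

$$
u_+(x,t)=\tilde{\mathbb P}\big(y(t)\le x\big). \tag{13}
$$

*Conversely, suppose $\tilde\beta<0$ somewhere. Then no family of processes, Markovian or not, with absolutely continuous paths and $-v_+\le\dot y\le v_-$ satisfies (13) for all $x,y,t$.*

The corresponding statement for $u_-$ follows by reflecting the interval.

For $v_\pm=v$ and $\alpha=\beta=\gamma(x)$, introduce the mean run length $\lambda=v/\gamma$. Then $\tilde\beta=\gamma(1+\lambda')$, and the modified rate for $u_-$ is $\gamma(1-\lambda')$. Both $u_+$ and $u_-$ therefore have run-and-tumble duals as soon as

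$$
|\lambda'(x)|\le1 . \tag{14}
$$

**Result 3 (optimal constant).** *For every $C>1$ there is a symmetric RTP with $|\lambda'|=C$ for which $u_+(x,t)$ is not monotone in $x$, for some $y$ and $t$. No process of any kind then satisfies (13).*

**An additional external signal.** In the thermal case with constant $\pi$, Eq. (11) remains true when $f$, $T$ and $Q$ also depend on a signal $\vartheta(t)$ of arbitrary law, independent of the particle. The precise statement is in Sec. V B. For $n=1$ it contains the relation of Ref. [5] for smooth coefficients and $T>0$.

## III. Duality for processes with feedback

We first intertwine the backward equation of the absorbed particle with a system of $n^2$ equations. We then show that this system has a positive conserved weight, and identify it with the dual process.

### A. Derivation of the intertwining relation

A function $u$ on the states of the absorbed particle consists of components $u_\theta(x)$ and two values $u^a,u^b$ for the absorbed states. We call it *admissible* if the $u_\theta$ are smooth on $[a,b]$ and $u_\theta(w)=u^w$ whenever absorption at $w$ is immediate. This means all $\theta$ in the thermal case, and all free $\theta$ in the athermal case. The generator is

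$$
(\mathcal Lu)_\theta=Tu''_\theta+f_\theta u'_\theta+(Qu)_\theta,\qquad (\mathcal Lu)^w=0 .
$$

Define $\mathcal Du=(\ell,\varepsilon)$ by

$$
z_k=\rho\,(u_k-\pi\cdot u),\qquad
\ell_{\theta k}=u'_\theta+z_k,\qquad
\varepsilon^a_\theta=u_\theta(a)-u^a,\qquad
\varepsilon^b_\theta=u^b-u_\theta(b). \tag{15}
$$

Note that $\pi\cdot z=0$. For admissible $u$, the quantity $\varepsilon^w_\theta$ can be nonzero only for blocked states in the athermal case.

*The bulk.* Write $g=u'$. Since the entries of $\pi'$, of $\pi''$ and of each row of $Q'$ sum to zero,

$$
z'_k=\rho(g_k-\pi\cdot g)-\pi'\cdot z,\qquad
z''_k=\rho(g'_k-\pi\cdot g'-2\pi'\cdot g)-\pi''\cdot z .
$$

Using also $\pi Q=0$, we find

$$
\begin{aligned}
(\mathcal Lu)'_\theta&=(Tg'_\theta)'+(f_\theta g_\theta)'+(Qg)_\theta+(Q'z)_\theta/\rho,\\
z_k[\mathcal Lu]&=Tz''_k+2\rho T\,\pi'\cdot g+T\,\pi''\cdot z
+\rho\sum_\eta f_\eta(\delta_{\eta k}-\pi_\eta)g_\eta+(Qz)_k .
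\end{aligned}
$$

In the second line we substitute

$$
Tz''_k=(Tz'_k)'+(f_\theta z_k)'-(f_\theta+T')z'_k-f'_\theta z_k .
$$

Adding the two lines gives $\ell_{\theta k}[\mathcal Lu]=(T\ell'_{\theta k})'+(f_\theta\ell_{\theta k})'+S_{\theta k}$, with

$$
S_{\theta k}=(Qg)_\theta+(Qz)_k-f'_\theta z_k+\sum_\eta A_{\theta k\eta}g_\eta+\sum_jB_{\theta j}z_j .
$$

Now apply (6) to $\ell_{\eta j}=g_\eta+z_j$. Since $\sum_jB_{\theta j}=0$, its five terms give respectively

$$
(Qg)_\theta-\kappa(\pi\cdot g-g_\theta),\quad
(Qz)_k+(\kappa-f'_\theta)z_k,\quad
\kappa(\pi\cdot g-g_\theta-z_k),\quad
\sum_\eta A_{\theta k\eta}g_\eta,\quad
\sum_jB_{\theta j}z_j .
$$

The terms in $\kappa$ cancel, and the sum is $S_{\theta k}$. Hence

$$
\ell_{\theta k}[\mathcal Lu]=(T\ell'_{\theta k})'+(f_\theta\ell_{\theta k})'+(K\ell)_{\theta k}. \tag{16}
$$

*Positivity.* By the definition of $\kappa$, the first two terms of (6) are nonnegative off the diagonal. Off the diagonal, the last three add up to $\pi_\eta\pi_j$ times the left-hand side of (5). All off-diagonal entries of $K$ are thus positive.

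In the athermal case, averaging (5) over $j$ with weights $\pi_j$ gives $\kappa\pi_\eta+A_{\theta k\eta}>0$. Averaging also over $k$ gives $\kappa>0$. If $\theta$ is free and $\eta$ is blocked, then $f_\theta$ and $f_\eta$ have opposite signs, so $-f_\theta=r(f_\eta-f_\theta)$ for some $r\in(0,1)$. Therefore

$$
M_{\theta k,\eta}=Q_{\theta\eta}+rA_{\theta k\eta}\ge\kappa\pi_\eta+rA_{\theta k\eta}>0 .
$$

*The walls.* A test function $\varphi$ has components $\varphi_{\theta k}(x)$, of class $C^2$ in the thermal case and $C^1$ in the athermal case, and wall values $\varphi^w_\theta$. We impose

$$
\varphi_{\theta k}(w)=\pi_k(w)\,\varphi^w_\theta
\qquad\text{for all }\theta\text{ (thermal), or all blocked }\theta\text{ (athermal)}, \tag{17}
$$

$$
\sum_k\varphi'_{\theta k}(w)=0\qquad\text{for all }\theta\text{ (thermal only)}. \tag{18}
$$

Define the pairing

$$
\langle\varphi,\mathcal Du\rangle=\sum_{\theta,k}\int_a^b\varphi_{\theta k}\ell_{\theta k}\,dx
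+\sum_w\sum_{\theta\ \rm blocked}\varphi^w_\theta\varepsilon^w_\theta ,
$$

and the operator

$$
\begin{aligned}
(\mathcal G\varphi)_{\eta j}&=(T\varphi'_{\eta j})'-f_\eta\varphi'_{\eta j}+\sum_{\theta,k}\varphi_{\theta k}K_{\theta k,\eta j},\\
(\mathcal G\varphi)^w_\eta&=\sum_{\theta\ \rm blocked}\varphi^w_\theta Q_{\theta\eta}
+\sum_{\theta\ {\rm free},\,k}\varphi_{\theta k}(w)M_{\theta k,\eta}.
\end{aligned} \tag{19}
$$

The wall term of the pairing and the second line of (19) are present only in the athermal case. We claim that, if $u$ and $\mathcal Lu$ are admissible,

$$
\langle\varphi,\mathcal D\mathcal Lu\rangle=\langle\mathcal G\varphi,\mathcal Du\rangle . \tag{20}
$$

*Proof of (20).* Integrating (16) by parts gives the first line of (19) and the boundary term

$$
\sum_{\theta,k}\Big[\varphi_{\theta k}(T\ell'_{\theta k}+f_\theta\ell_{\theta k})-T\varphi'_{\theta k}\ell_{\theta k}\Big]_a^b .
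$$

In the thermal case all the $u_\theta$ coincide at a wall. Thus $z=0$, $Qu=0$ and $\ell_{\theta k}=g_\theta$ there. The part containing $\varphi'$ vanishes by (18). Since $\pi\cdot z'=-\pi'\cdot z=0$ at the wall, (17) reduces the other part to

$$
\sum_\theta\varphi^w_\theta(Tg'_\theta+f_\theta g_\theta)=\sum_\theta\varphi^w_\theta(\mathcal Lu)_\theta(w)=0 .
$$

In the athermal case, a blocked state contributes $-|f_\theta|\varphi^w_\theta g_\theta$ to the boundary term. It also satisfies $\varepsilon^w_\theta[\mathcal Lu]=|f_\theta|g_\theta+(Q\varepsilon^w)_\theta$. Its total contribution to the left-hand side of (20) is therefore $\varphi^w_\theta(Q\varepsilon^w)_\theta$.

A free state contributes $|f_\theta|\sum_k\varphi_{\theta k}\ell_{\theta k}$. For such a state, admissibility of $\mathcal Lu$ gives $|f_\theta|g_\theta=(Q\varepsilon^w)_\theta$, while (15) gives $|f_\theta|z_k=-\rho f_\theta(\varepsilon^w_k-\pi\cdot\varepsilon^w)$. Hence $|f_\theta|\ell_{\theta k}=\sum_\eta M_{\theta k,\eta}\varepsilon^w_\eta$. Together these contributions give the second line of (19). ∎

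For admissible $h$ and $s>0$, let $U$ be the admissible solution of $sU-\mathcal LU=h$. It is the Laplace transform in time of the expectation of $h$ along the absorbed process (Appendix A). Since $\mathcal LU=sU-h$ is admissible, (20) yields

$$
\langle(s-\mathcal G)\varphi,\mathcal DU\rangle=\langle\varphi,\mathcal Dh\rangle . \tag{21}
$$

This also holds for $s=0$ if $h^a=h^b=0$, with $U^a=U^b=0$.

### B. Construction of the weights

The weights are the positive solution of

$$
\mathcal G\nu=0 \tag{22}
$$

subject to (17) and (18). By (17), their wall values are $\nu^w_\theta=\mu_\theta(w)$.

If $\pi$ is constant, $\nu_{\theta k}=\pi_\theta\pi_k$ is a solution. This follows term by term from (6) and (8), using $\pi Q=\pi Q'=\pi J=0$ and $\sum_k\pi_k(\delta_{\eta k}-\pi_\eta)=0$.

For general $\pi(x)$ we use a Doob transformation. Let $\varphi^0$ be any positive test function. Then

$$
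\frac{\mathcal G(\varphi^0\psi)}{\varphi^0}=\tilde{\mathcal L}^0\psi+\frac{\mathcal G\varphi^0}{\varphi^0}\,\psi , \tag{23}
$$

where $\tilde{\mathcal L}^0$ generates the process of Sec. II with $\nu$ replaced by $\varphi^0$. Conditions (17) and (18) on $\varphi^0\psi$ say that $\psi$ is independent of the label at the wall and, in the thermal case, that $\sum_k\pi_k\psi'_{\theta k}=0$ there. These are the wall rules of that process.

*Existence of a positive eigenfunction.* Choose $\varphi^0_{\theta k}=\pi_k(x)$, with wall values equal to $1$. For $s>\sup\mathcal G\varphi^0/\varphi^0$, the resolvent of (23) is compact on continuous functions and has a Feynman–Kac representation (Appendix A). All jump rates are positive, and the particle can travel in both directions. The resolvent therefore maps every nonzero nonnegative function to a strictly positive one.

The Krein–Rutman theorem [14] states that such an operator has a strictly positive eigenfunction, unique up to scale. We obtain a test function $\nu>0$ and a real number $\sigma$ with $\mathcal G\nu=\sigma\nu$.

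*The eigenvalue vanishes.* Take $h$ smooth, nondecreasing and independent of $\theta$, with $h^a=h(a)=0$ and $h^b=h(b)=1$. Then $\mathcal Dh\ge0$. Let $s>\max(\sigma,0)$.

By (23) with $\nu$ in place of $\varphi^0$, the operator $(s-\mathcal G)^{-1}$ preserves positivity. Equation (21) then implies $\mathcal DU\ge0$. Moreover,

$$
\langle\nu,\mathcal DU\rangle=\frac{\langle\nu,\mathcal Dh\rangle}{s-\sigma},\qquad
\langle\varphi^0,\mathcal DU\rangle=n(U^b-U^a)=\frac ns .
$$

Because $\mathcal DU\ge0$, the ratio of these two numbers lies between $\min\nu/\varphi^0$ and $\max\nu/\varphi^0$. As $s\downarrow\max(\sigma,0)$, this ratio diverges if $\sigma>0$ and tends to zero if $\sigma<0$. Hence $\sigma=0$.

*Normalization.* Apply (21) with $s=0$ and $\varphi=\nu$. It gives $\langle\nu,\mathcal Dh\rangle=0$ for every smooth $h$ with compact support in $(a,b)$. After an integration by parts, this means

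$$
\mu'_\eta=\rho\sum_{\theta,k}\nu_{\theta k}(\delta_{k\eta}-\pi_\eta),
\qquad\text{that is,}\qquad
\sum_{\theta,k}\nu_{\theta k}z_k=\mu'\cdot u\ \text{ for all }u. \tag{24}
$$

Summing over $\eta$ shows that $\sum_\eta\mu_\eta$ is constant in $x$. We set it equal to $1$.

### C. Derivation of the duality relation

Let $\tilde P_t$ be the transition semigroup of the dual. By (22) and (23), its generator is $\psi\mapsto\mathcal G(\nu\psi)/\nu$.

Let $\phi$ have $C^1$ components and satisfy (17), and put $\Phi_\theta=\sum_k\phi_{\theta k}$. For admissible $u$, an integration by parts gives

$$
\langle\phi,\mathcal Du\rangle=\sum_\theta\Big[\Phi_\theta(b)u^b-\Phi_\theta(a)u^a-\int_a^b\Phi'_\theta u_\theta\,dx\Big]
+\sum_{\theta,k}\int_a^b\phi_{\theta k}z_k\,dx . \tag{25}
$$

The right-hand side contains no derivative of $u$. We use it as the definition of the pairing for any bounded $u$.

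The solution of $(s-\mathcal G)\varphi=\phi$ is $\varphi=\nu\int_0^\infty e^{-st}\tilde P_t(\phi/\nu)\,dt$. Writing $u^h(t)$ for the expectation of $h$ at time $t$, Eq. (21) becomes

$$
\int_0^\infty e^{-st}\langle\phi,\mathcal Du^h(t)\rangle\,dt
=\int_0^\infty e^{-st}\big\langle\nu\,\tilde P_t(\phi/\nu),\mathcal Dh\big\rangle\,dt . \tag{26}
$$

Now take $h$ independent of $\theta$, increasing smoothly from $0$ to $1$ on $[y-\delta,y]$, and let $\delta\to0$. By (25) and dominated convergence, $u^h$ is replaced by $u$ on the left. The right-hand side equals $\sum_{\theta,k}\int\varphi_{\theta k}h'\,dx$, which tends to $\sum_{\theta,k}\varphi_{\theta k}(y)$. This limit corresponds to starting the dual at $y$ with the law $\nu(y)$.

Both integrands are right-continuous in $t$ (Appendix B). Uniqueness of the Laplace transform therefore gives

$$
\langle\phi,\mathcal Du(t)\rangle=\tilde{\mathbb E}\Big[(\phi/\nu)\big(y(t),\tilde\theta(t),k(t)\big)\Big]. \tag{27}
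$$

In other words, the law of the dual is $\nu\,\mathcal Du(t)$.

Let $\chi(x)$ be smooth. Choosing $\phi=\nu\chi$ and using (24), we find

$$
\tilde{\mathbb E}\,\chi(y(t))=\chi(b)-\int_a^b\chi'\,\mu\cdot u\,dx .
$$

This is (9) for almost every $x$. Choosing instead $\phi_{\eta k}=\delta_{\eta\theta}\pi_k\chi$ and using $\pi\cdot z=0$, we find

$$
\tilde{\mathbb E}\Big[\chi(y(t))\,\mathbf 1_{\tilde\theta(t)=\theta}\,\frac{\pi_k}{\nu_{\theta k}}\Big]=\chi(b)-\int_a^b\chi'u_\theta\,dx . \tag{28}
$$

This is (10) for almost every $x$. Both sides of (9) and (10) are right-continuous in $x$ (Appendix B), so these identities hold for every $x$.

If $\pi$ is constant, (28) with $\chi=1$ gives $\tilde{\mathbb P}(\tilde\theta(t)=\theta)=\pi_\theta$, and (11) follows. This completes the proof of Result 1. ∎

### D. An example: the RTP with thermal noise

Take $\theta=\pm1$, $f_\theta=v\theta$, a constant $T\ge0$, and a tumbling rate $\gamma(x)$. Then $\pi_\theta=1/2$, $\kappa=2\gamma$ and $Q=\kappa J$. The dual moves with drift $-v\tilde\theta$, and its jump rates are

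$$
(\eta,j)\to(\theta,k):\qquad
\frac{\gamma}{2}+\frac{\rho v}{4}\,k\,(1-\theta\eta)-\frac{\gamma'}{2\rho}\,\theta j . \tag{29}
$$

Summing over $k$ with $\theta=-\eta$, we see that it tumbles at rate $\gamma+\eta j\gamma'/\rho$. The label thus decides whether the gradient raises or lowers the tumbling rate.

Condition (5) reads $\gamma>\rho v+|\gamma'|/\rho$. A suitable $\rho$ exists whenever

$$
4v\max|\gamma'|<(\min\gamma)^2 ,
$$

independently of the temperature and of the length of the interval. For constant $\gamma$ the label has no effect on the motion, and we recover the dual of Refs. [4,5].

## IV. Duality for the run-and-tumble particle

### A. Derivation of the duality relation

For two states and $T=0$, the label can be eliminated. Write $\Delta=u_+-u_-$, and define

$$
p_R=c\,\Delta,\qquad p_L=u'_+-c\,\Delta,\qquad \varepsilon=u_+(a)-u^a .
$$

Since $\alpha=c(v_++v_-)$,

$$
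(\mathcal Lu)_+=v_+u'_+-\alpha\Delta=v_+p_L-v_-p_R . \tag{30}
$$

Subtracting $(\mathcal Lu)_-=-v_-(u'_+-\Delta')+\beta\Delta$ gives

$$
\Delta[\mathcal Lu]=(v_++v_-)p_L-v_-\Delta'-\beta\Delta .
$$

We multiply this by $c$, and use the derivative of (30) to obtain $p_L$. The result is

$$
\begin{aligned}
p_R[\mathcal Lu]&=-(v_-p_R)'+\alpha p_L-\tilde\beta p_R,\\
p_L[\mathcal Lu]&=(v_+p_L)'-\alpha p_L+\tilde\beta p_R .
\end{aligned} \tag{31}
$$

These are the forward equations of the dual in Result 2.

Test functions for this dual satisfy $\varphi_R(b)=\varphi_L(b)$ and $\varphi_L(a)=\varphi^a$. Pair them with $(p_L,p_R,\varepsilon)$, and suppose that $u$ and $\mathcal Lu$ are admissible. Integrating (31) by parts leaves a term at each wall.

At $b$, this term is $\varphi_L(b)(\mathcal Lu)_+(b)=0$. At $a$, we add the contribution $\varphi^a\varepsilon[\mathcal Lu]$ and use (30). Since $\Delta(a)=\varepsilon$, the total is

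$$
-\varphi^av_+p_L+\varphi_Rv_-p_R+\varphi^a(v_+p_L-v_-p_R)
=v_-(a)c(a)\,\big(\varphi_R(a)-\varphi^a\big)\,\varepsilon .
$$

This is the generator of release from $a$ at rate $v_-(a)c(a)$. Thus (20) and (21) hold with $\mathcal G$ replaced by the generator of the dual RTP.

If $h$ is independent of $\theta$, then $(p_L,p_R,\varepsilon)=(h',0,0)$. Also, pairing $(p_L,p_R,\varepsilon)$ with a function $\chi$ of the position alone gives $\chi(b)u^b-\chi(a)u^a-\int\chi'u_+\,dx$. The argument leading from (26) to (27) now yields

$$
\tilde{\mathbb E}\,\chi(y(t))=\chi(b)-\int_a^b\chi'u_+\,dx
$$

for a dual started at $y$ moving left. This proves (13). ∎

As a check, consider the symmetric RTP. Equations (31) have the stationary solution $p_L=p_R=N/(2\lambda)$, and flux balance at $a$ gives $\varepsilon=N$. The resulting distribution function is

$$
\frac{1+\int_a^x dz/\lambda(z)}{1+\int_a^b dz/\lambda(z)} .
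$$

This is the splitting probability $E_b(x,+,\infty)$ obtained by solving $\mathcal Lu=0$ directly.

### B. Necessity of the condition

Suppose that a family of processes with $-v_+\le\dot y\le v_-$ satisfies (13). A particle to the left of a curve $\dot x=v_-(x)$ cannot cross it. Hence $u_+$ is nondecreasing along such curves. Similarly, it is nonincreasing along the curves $\dot x=-v_+(x)$.

The same properties hold for $u^h=\int h'(y)\,u\,dy$, where $h$ is smooth and increases from $0$ to $1$ inside the interval. For short times $u^h$ is smooth, and (30) gives

$$
(\partial_t+v_-\partial_x)u^h_+=(v_++v_-)p_L,\qquad
(\partial_t-v_+\partial_x)u^h_+=-(v_++v_-)p_R .
$$

Thus $p_L\ge0$ and $p_R\ge0$.

Suppose now that $\tilde\beta(x_0)<0$ at an interior point. Choose $h'>0$ on $(x_0-\delta,x_0)$ and $h'=0$ elsewhere. For small $t>0$, integrate (31) along the two characteristics that end at $(x_0,t)$.

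The right-moving characteristic starts at a point where $p_L=h'>0$. Along it, $p_R$ starts from zero and has the nonnegative source $\alpha p_L$. Hence $p_R(x_0,t)>0$.

The left-moving characteristic starts at a point where $p_L=0$. Along it, the source $\tilde\beta p_R$ is nonpositive, and it is strictly negative near the endpoint. Hence $p_L(x_0,t)<0$, a contradiction. This completes the proof of Result 2. ∎

## V. How general is the duality?

### A. Steep gradients

Consider the symmetric RTP. Fix $a<x<y<b$, and set $t=(y-x)/v$ and $I=v^{-1}\int_x^y\gamma$. A particle started at $x+\delta$ in the state $+$ satisfies $x(t)\ge y$ exactly when it spends a time at most $\delta/(2v)$ in the state $-$. Up to $O(\delta^2)$, three kinds of trajectories contribute:

(i) no tumble, with probability $e^{-I}\big[1+\delta(\gamma(x)-\gamma(y))/v\big]$;

(ii) one tumble during the final time $\delta/(2v)$, with probability $e^{-I}\gamma(y)\,\delta/(2v)$;

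(iii) one completed backward run shorter than $\delta/(2v)$, with probability $e^{-I}\,\delta\int_x^y\gamma^2/(2v^2)$.

Therefore

$$
u_+(x+\delta,t)-u_+(x,t)=\frac{\delta\,e^{-I}}{2v}\Big[2\gamma(x)-\gamma(y)+\frac1v\int_x^y\gamma^2\Big]+O(\delta^2). \tag{32}
$$

Take a linear run length with $\lambda'=-C$, positive on $[a,b]$. Then $v^{-1}\int_x^y\gamma^2=(\gamma(y)-\gamma(x))/C$. For $C>1$, the bracket in (32) is negative as soon as

$$
\frac{\gamma(y)}{\gamma(x)}>\frac{2C-1}{C-1},
$$

which can be arranged by taking $\lambda(b)$ small. The function $u_+(\cdot,t)$ is then not a distribution function. This proves Result 3. Since (10) implies monotonicity, it also shows that (5) cannot simply be dropped from Result 1. ∎

### B. An additional external signal

Let $f$, $T$ and $Q$ depend on a parameter $\vartheta\in\mathbb R^d$, with all their $x$-derivatives jointly continuous in $(x,\vartheta)$. Assume that $T>0$, that $\pi$ is independent of $x$ and $\vartheta$, and that (5) holds for all $\vartheta$ with the same $\rho$.

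*For any right-continuous signal $\vartheta(s)$ with left limits, Eq. (11) holds at time $t$ when the dual is driven by $\vartheta(t-s)$.*

*Proof.* Suppose first that the signal is piecewise constant. Inverting (26) shows that, on each piece and for admissible $h$, the dual evolves the signed measure $\nu\mathcal Dh$ into $\nu\mathcal Du^h$. Neither $\nu$ nor $\mathcal D$ depends on $\vartheta$. By parabolic regularity, the solution of the backward equation is admissible at every positive time. We may therefore apply (27) to the last piece and then (26) to the earlier pieces in turn. The dual meets the pieces in reverse order, and (28) follows.

A general signal is a uniform limit of piecewise constant ones. Construct all the processes from one Brownian motion and one Poisson clock of attempted jumps. Since $\nu$ is constant, the drift of the dual does not depend on its label. It is enough to redraw the label at an attempt if a wall has been touched since the previous attempt.

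Between attempts, the paths converge uniformly in probability, by Gronwall's inequality and the Lipschitz continuity of the reflection map [15]. Since $T>0$, a path that touches a wall almost surely crosses it at once or, if reflected, accumulates local time there. The indicators of wall contact therefore converge too, and the jump decisions agree with probability tending to one. With Appendix B, we may pass to the limit in (28). ∎

By conditioning, the signal can be any random process independent of the thermal noise and of the jump clocks. Suppose it is a reversible Markov process at equilibrium. Then $\vartheta(t-s)$ has the same law as $\vartheta(s)$, and the initial value of the signal becomes the final value for the dual. For $n=1$ we have $K=0$ and no condition is needed, so we recover (2). For $n\ge2$, the driving processes of Ref. [5] can be combined with a finite internal state that responds to the position.

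## VI. Conclusion

Siegmund duality does not require the driving process to be independent of the position. For finitely many internal states with positive, slowly varying rates, a hard-wall dual is obtained by adding one label to the internal state. When the local stationary law is uniform in space, this dual is fully explicit and the relation of Guéneau and Touzo keeps its form. For the symmetric RTP, the optimal uniform bound on the slope of the run length is one.

Condition (5) is sufficient, and we do not claim that it is necessary for general $n$. Our construction also requires every transition rate to be positive, and the temperature to be independent of the state that responds to the position. Feedback on a continuous variable, as for an inertial particle in a potential or an active Brownian particle subject to a position-dependent torque, is not covered and remains open.

## Appendix A: Resolvents

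In the athermal case, all the processes used here follow deterministic flows between jumps of bounded rate.

In the thermal case, for fixed $\tilde\theta$, the dual is a diffusion on a graph with two vertices $a,b$ joined by $n$ edges, one for each label. Its gluing conditions are continuity and $\sum_k\pi_k\psi'_k=0$ at each vertex. Such a diffusion exists and spends zero time at the vertices [16]. Itô's formula holds without a vertex term for $C^2$ functions obeying the gluing conditions [17]. The jumps are added by thinning a Poisson clock.

Let $\mathcal A$ be any of these generators, $V$ a bounded potential that is continuous on each edge, and $s>\sup V$. The equation $(s-\mathcal A-V)\psi=\phi$ is a regular linear system of ordinary differential equations, with one algebraic equation for each wall state. The number of boundary conditions equals the number of integration constants:

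| Process | Thermal | Athermal |
|---|---|---|
| absorbed particle | $2n$ | $n$ |
| dual of Result 1 | $2n^2$ | $n^2$ |
| dual of Result 2 | not used | $2$ |

By Dynkin's formula, any solution equals

$$
\mathbb E\int_0^\infty e^{-st+\int_0^tV}\phi\,dt ,
$$

with $V$ and $\phi$ evaluated along the trajectory. Solutions are therefore unique. Since the boundary conditions form a square linear system, a solution exists for every continuous $\phi$.

The solution map is bounded from continuous functions to $C^1$ functions, hence compact. For the absorbed particle the coefficients are smooth, so smooth data give a smooth solution. Its mean absorption time is finite, so the argument also covers $s=0$ with zero values at the absorbed states.

## Appendix B: Continuity in $t$ and $x$

Extend the coefficients smoothly beyond $[a,b]$ and remove the walls. Introduce a reference process in which $\theta$ is redrawn uniformly at the rings of a Poisson clock of rate $\Lambda\ge\max|Q_{\theta\theta}|$. With respect to this process, the true law has density

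$$
\prod_i n\,\big(\mathbb 1+Q(x(t_i))/\Lambda\big)_{\theta_{i-1}\theta_i},
$$

where the product runs over the $N_t$ rings before time $t$. This density is bounded by $n^{N_t}$ and is continuous in the starting point. Under the reference law, the position is a continuous and strictly increasing function of the starting point.

For each realization, at most one starting point gives a prescribed position at time $t$. By Fubini's theorem, for $y<b$ we have $\mathbb P(x(t)=y\mid x,\theta)=0$ for almost every $x$. Since paths are continuous, integrals of $u_\theta(x,t)$ against bounded functions of $x$ are continuous in $t$. For $y=b$, the function $u_\theta$ is a distribution function in $t$ and is right-continuous. The right-hand side of (27) is right-continuous because $\phi/\nu$ is continuous on the state space of the dual, by (17).

Finally, under the reference law, the indicator that the absorbed particle satisfies $x(t)\ge y$ is nondecreasing in the starting point. It is right-continuous unless the path touches $a$ before time $t$ without crossing it. This event has probability zero: for $T>0$ because the noise is nondegenerate, and for $T=0$ because it would require a ring exactly at the hitting time. Dominated convergence shows that $u_\theta(\cdot,t)$ is right-continuous on $(a,b)$. The arguments of this appendix also apply to the time-dependent coefficients of Sec. V B.
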